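\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}

\newcommand{\n}{\noindent}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Var}{{\rm Var}}

\title{Generalized Cohomology under $K$-equivalence and a Characterization of Complex Orientability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a multiplicative cohomology theory of finite type takes isomorphic values on all pairs of $K$-equivalent smooth complex projective varieties if and only if it is complex orientable. The invariance holds over any base, so it also applies to two crepant resolutions of a singularity and to their fibers.
\end{abstract}

\bigskip
\centerline{\bf \S1 Introduction and Statements}\medskip

\n Let $X$ and $X'$ be smooth complex varieties with proper morphisms $f:X\to S$ and $f':X'\to S$ to a variety $S$. They are {\it $K$-equivalent over $S$} if a smooth variety $Y$ maps to both by proper birational $S$-morphisms whose Jacobian divisors $K_{Y/X}$ and $K_{Y/X'}$ coincide. When $S$ is a point we omit it. The condition is then the usual one, that $K_X$ and $K_{X'}$ have $\mathbb{Q}$-linearly equivalent pull-backs. The main examples are the two sides of a flop, birational Calabi-Yau manifolds, and two crepant resolutions of $S$. A flop of threefolds can already change the homotopy type. Our problem is to find all the generalized cohomology theories whose groups nevertheless stay the same.\par

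Two cases are understood for projective varieties. The first is ordinary cohomology. Betti and Hodge numbers are invariant by the work of Batyrev and Kontsevich \cite{Batyrev} \cite{DeLo}. The integral groups are treated by Satriano and Sundbo \cite{SaSu}, who trace the result back to Gillet and Soul\'e \cite{GiSo}; see also McLean \cite{McLean} for Calabi-Yau manifolds. The second is complex $K$-theory. Its invariance is predicted by the derived equivalence conjecture of Bondal, Orlov and Kawamata, and for the abstract groups it can be deduced from Kawamata's comparison of classes in the Grothendieck ring of categories (\cite{Kawamata}, \S7). We know of no earlier general result for complex cobordism or the higher Morava $K$-theories, and of no criterion that singles out the invariant theories.\par

Less is available over a base. Motivic integration shows that the fibers of two crepant resolutions have equal Hodge-Deligne polynomials (see \cite{Zhang} for a recent account). But the fibers are singular and the total spaces are not compact, so their torsion cannot be read off as in \cite{SaSu}.\par

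We show that {\it the invariant theories are exactly the complex orientable ones}, and that their invariance holds over every base. The proof of invariance has two steps. The change of variable formula gives a relation between $X$ and $X'$ with denominators $(a)_t:=1+t+\cdots+t^{a-1}$, and a cancellation theorem removes these denominators at the level of objects.\par

Call two objects $A$, $B$ of an additive category {\it locally isomorphic} if for every integer $N\ge1$ there are morphisms $u:A\to B$, $v:B\to A$ and an integer $m$ prime to $N$ such that
$$
vu=m\cdot{\rm id}_A,\qquad uv=m\cdot{\rm id}_B.
$$
Additive functors preserve this relation, and locally isomorphic finitely generated abelian groups are isomorphic. For a small additive category $\C$, let $G(\C)$ be the group generated by the isomorphism classes of objects with the relations $[A\oplus B]=[A]+[B]$. An autoequivalence $T$ makes it a $\Z[t,t^{-1}]$-module by $t[A]=[TA]$.\par\medskip

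\n{\bf Theorem A} (Cancellation Theorem) {\it Suppose that all morphism groups of $\C$ are finitely generated. Suppose also that either $T$ is the identity, or for any two objects $A$, $B$ one has $\Hom(T^kA,B)=0$ for all large $k$. If
$$
(a_1)_t\cdots(a_s)_t\,\big([A]-[B]\big)=0\quad\hbox{in }G(\C)
$$
for some positive integers $a_1,\ldots,a_s$, then $A$ and $B$ are locally isomorphic.}\par\medskip

Let $MU$ be the complex cobordism spectrum, and let $MU_X$ be the corresponding constant sheaf on $X$ in the classical topology. Direct images of such sheaves are always taken in the derived sense.\par\medskip

\n{\bf Theorem B} (Invariance of Direct Images) {\it If $X$ and $X'$ are $K$-equivalent over $S$, then $f_*MU_X$ and $f'_*MU_{X'}$ are locally isomorphic in the homotopy category of sheaves of $MU$-modules on $S$. The same holds for $Rf_*\Z$ and $Rf'_*\Z$ in the derived category. In particular $Rf_*F\cong Rf'_*F$ for every field $F$.}\par\medskip

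For $F=\mathbb{Q}$ the last statement can also be obtained from motivic integration, purity and the decomposition theorem. The last two tools are not available modulo $p$.\par

A spectrum is {\it of finite type} if its homotopy groups are all finitely generated over $\Z$, or all finitely generated over $\Z_{(p)}$ for one prime $p$. Ring spectra are homotopy associative and homotopy commutative. A ring spectrum $E$ is {\it complex orientable} if the standard generator of $\widetilde E^2(\PP^1)$ extends to $\PP^\infty$. Equivalently, there is a ring map $MU\to E$ (\cite{Adams}, Part II).\par\medskip

\n{\bf Theorem C} (Invariance of Cohomology) {\it Let $X$ and $X'$ be $K$-equivalent over $S$.
\begin{itemize}
\item[\rm(1)] Let $E$ be an $MU$-module spectrum up to homotopy, for instance a complex orientable ring spectrum. Assume that $E$ is $p$-local or of finite type. Then for every locally closed subvariety $B\subset S$ and every $k$,
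$$
E^k(f^{-1}B)\cong E^k(f'^{-1}B),\qquad E_k(f^{-1}B)\cong E_k(f'^{-1}B).
$$
\item[\rm(2)] If $X$ and $X'$ are projective, then for every $N\ge 1$ there is a perfect complex on $X\times X'$ whose integral transform on topological $K$-theory $K^*(X)\to K^*(X')$ has finite kernel and cokernel of orders prime to $N$.
\end{itemize}}

Part (1) covers complex cobordism, Brown-Peterson theory, the Morava $K$-theories and connective $K$-theory. It shows that the integral cohomology of a crepant resolution, and of each of its fibers, depends only on the singular variety. Part (2) proves the consequence of the derived equivalence conjecture for topological $K$-theory, with an algebraic kernel, at any finite set of primes.\par\medskip

\n{\bf Theorem D} (Characterization of Complex Orientability) {\it Let $E$ be a ring spectrum of finite type. Consider the following properties.
\begin{itemize}
\item[$P_1:$] $E$ is complex orientable.
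\item[$P_2:$] $E^k(X)\cong E^k(X')$ for all $k$ and all $K$-equivalent smooth projective varieties $X$, $X'$.
\item[$P_3:$] $E_k(X)\cong E_k(X')$ for all $k$ and all $K$-equivalent smooth projective varieties $X$, $X'$.
\item[$P_4:$] $E_k(X)\cong E_k(X')$ for all $k$ and all birational simply connected projective Calabi-Yau manifolds $X$, $X'$.
\end{itemize}
Then $P_1$, $P_2$ and $P_3$ are equivalent, and in $P_2$ and $P_3$ it is enough to consider toric varieties related by one ordinary flop. If $E$ is bounded below, these properties are also equivalent to $P_4$.}\par\medskip

Thus real $K$-theory is not invariant under $K$-equivalence. Stable homotopy groups, spin bordism, $SU$-bordism and $tmf$-homology are not birational invariants even of Calabi-Yau manifolds. We stress that the isomorphisms in Theorems B and C are not canonical and are not claimed to respect products.\par

Several ingredients come from earlier work. The formula of \S3 is the known uncompleted form of Kontsevich's formula (cf.\ \cite{Kawamata}, \S7 and \cite{Veys}). We prove it by checking one blowing-up of a pair and then applying weak factorization, as Wang \cite{Wang} and Borisov and Libgober \cite{BoLi} did for elliptic genera. Groups of the type $G(\C)$ were used as targets of motivic measures by Ekedahl \cite{Ekedahl} and Efimov \cite{Efimov}. Hone and Williamson \cite{HoWi} applied the Krull-Schmidt theorem to direct images with coefficients in ring spectra, to obtain one summand common to all resolutions. Theorem B compares all the summands when the resolutions are crepant.\\

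\centerline{\bf \S2 A Cancellation Theorem}\medskip

We prove Theorem A. Fix a prime $p$. Tensor all morphism groups of $\C$ with the $p$-adic integers $\Z_p$ and take the idempotent completion. Call the result $\C_p$. Its endomorphism rings are $\Z_p$-algebras that are finitely generated as modules, so they are semiperfect. Hence $\C_p$ is a Krull-Schmidt category (\cite{Krause}, \S4): every object is a finite sum of indecomposable objects, unique up to order and isomorphism. So $G(\C_p)$ is the free abelian group on the indecomposable classes, and objects with the same class are isomorphic.\par

We claim that each $(a)_t$ acts injectively on $G(\C_p)$. If $T$ is the identity, then $(a)_t$ is multiplication by $a$. In the other case $T$ permutes the basis. Suppose that $T^kI\cong I$ for an indecomposable $I$ and some $k>0$. Then
$$
\End(I)\cong\Hom(T^{kj}I,I)=0
$$
for large $j$, since the vanishing hypothesis passes to $\C_p$. This is impossible. So all orbits of $T$ on the basis are free, and $G(\C_p)$ is a free $\Z[t,t^{-1}]$-module. The claim follows.\par

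Therefore $A\cong B$ in $\C_p$. Choose mutually inverse morphisms
$$
u_p\in\Hom(A,B)\otimes\Z_p,\qquad v_p\in\Hom(B,A)\otimes\Z_p.
$$

Now let $N\ge2$, and let $\mathcal{O}$ be the ring of fractions with denominators prime to $N$. By the Chinese remainder theorem there are $u\in\Hom(A,B)$ and $v_0\in\Hom(B,A)$ congruent to $u_p$ and $v_p$ modulo $p$, for every $p$ dividing $N$. The product of these primes lies in the Jacobson radical of any algebra that is a finite $\mathcal{O}$-module. So $v_0u$ is a unit of $\End(A)\otimes\mathcal{O}$, and $uv_0$ is a unit of $\End(B)\otimes\mathcal{O}$. Hence $u$ becomes invertible after tensoring with $\mathcal{O}$.\par

Write its inverse as $v'/m'$ with $m'$ prime to $N$. Both $v'u-m'$ and $uv'-m'$ are killed by some integer $m''$ prime to $N$. Then $v=m''v'$ and $m=m'm''$ have the required properties. \hfill QED\\

\centerline{\bf \S3 A Change of Variable Formula with Denominators}\medskip

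Let $K_0(\Var_S)$ be the Grothendieck group of varieties over $S$. We let $t$ act on it by product with the affine line. Let $\Lambda$ be the ring obtained from $\Z[t]$ by inverting all $(a)_t$ with $a\ge1$.\par

Consider a smooth variety $W$ over $S$ and a divisor $D=\sum_{i\in I}(a_i-1)D_i$, where $a_i\ge1$ and $\bigcup D_i$ has simple normal crossings. For $J\subset I$, let $D_J^\circ$ be the set of points that lie on $D_i$ exactly for $i\in J$. Put
$$
\I(W,D)=\sum_{J\subset I}[D_J^\circ]\prod_{j\in J}{1\over (a_j)_t}\ \in\ K_0(\Var_S)\otimes_{\Z[t]}\Lambda.
$$
Components with $a_i=1$ may be added or dropped without changing this element. In particular $\I(W,0)=[W]$.\par\medskip

\n{\bf Lemma 3.1} {\it Let $\pi:\widetilde W\to W$ be the blowing-up of a smooth connected center $Z$ that has normal crossings with $\bigcup D_i$. Then
$$
\I(\widetilde W,\pi^*D+K_{\widetilde W/W})=\I(W,D).
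$$}

\n{\it Proof.} Let $r$ be the codimension of $Z$, let $I_0=\{i:Z\subset D_i\}$, and let $s=|I_0|$. The exceptional divisor has coefficient $a_0-1$, where
$$
a_0=r-s+\sum\nolimits_{i\in I_0}a_i.
$$
The two sides agree away from $Z$. Over a stratum $Z\cap D_J^\circ$, the exceptional divisor is a Zariski locally trivial $\PP^{r-1}$-bundle. The proper transforms of the $D_i$ with $i\in I_0$ cut out $s$ coordinate hyperplanes in each fiber. Those with $i\in J\setminus I_0$ contain the fiber and contribute the same factor to both sides.\par

For $H\subset I_0$, let $c_H\in\Z[t]$ be the class of the set of points of $\PP^{r-1}$ lying on exactly the hyperplanes indexed by $H$. It remains to prove the identity
$$
\sum_{H\subset I_0}c_H\prod_{i\in H}{1\over(a_i)_t}=(a_0)_t\prod_{i\in I_0}{1\over(a_i)_t}
$$
in the domain $\Lambda$. Multiplying the left side by $t-1$ replaces $\PP^{r-1}$ by $\mathbb{A}^r\setminus\{0\}$ and gives
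$$
t^{r-s}\prod_{i\in I_0}\Big(t-1+{1\over(a_i)_t}\Big)-\prod_{i\in I_0}{1\over(a_i)_t}.
$$
Since $t-1+1/(a)_t=t^a/(a)_t$, this equals $(t^{a_0}-1)\prod_{i\in I_0}1/(a_i)_t$, as required. \hfill QED\par\medskip

We use weak factorization in the following form (\cite{AKMW}, Theorem 0.3.1). Let $V$ and $V'$ be complete smooth varieties containing a common dense open set $U$ whose complements are simple normal crossing divisors. Then there is a chain $V=V_0,\ldots,V_l=V'$ of complete smooth varieties containing $U$ with these properties:
\begin{itemize}
\item Each $V_i\setminus U$ is a simple normal crossing divisor.
\item Each step is a blowing-up or the inverse of one. Its center is smooth, connected, disjoint from $U$, and has normal crossings with the complement of $U$.
\item The identity of $U$ extends to a morphism from each $V_i$ to $V$ or to $V'$.
\end{itemize}

\n{\bf Proposition 3.2} {\it Let $\phi:Y\to X$ be a proper birational morphism of smooth varieties over $S$. Let $D$ be an effective divisor on $X$, and suppose that $D$ and $D_Y=\phi^*D+K_{Y/X}$ have simple normal crossing supports. Then $\I(Y,D_Y)=\I(X,D)$.}\par\medskip

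\n{\it Proof.} It suffices to take $S=X$. Let $U$ be the largest open subset of $X\setminus D$ over which $\phi$ is an isomorphism. By Zariski's main theorem, $Y\setminus U$ is the support of $D_Y$.\par

The formula is compatible with restriction to open subsets of $X$. By the theorems of Nagata and Hironaka we may therefore compactify $\phi$, keeping $U$ fixed. So assume that $X$ and $Y$ are complete and that $Y\setminus U$ is a simple normal crossing divisor.\par

Principalize the ideal of $X\setminus U$. This gives a composite $X_1\to X$ of blowing-ups as in Lemma 3.1, trivial over $U$, such that $X_1\setminus U$ is a simple normal crossing divisor. Apply weak factorization to $X_1$ and $Y$. Every $V_i$ has a morphism $\phi_i$ to $X$, and the divisor $\phi_i^*D+K_{V_i/X}$ is effective and supported on $V_i\setminus U$. Lemma 3.1 thus applies to every step from $X$ to $X_1$ and from $X_1$ to $Y$. \hfill QED\par\medskip

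\n{\bf Corollary 3.3} {\it If $X$ and $X'$ are $K$-equivalent over $S$, there are positive integers $a_1,\ldots,a_s$ such that $(a_1)_t\cdots(a_s)_t\,([X]-[X'])=0$ in $K_0(\Var_S)$.}\par\medskip

\n{\it Proof.} After blowing up $Y$, the divisor $K_{Y/X}=K_{Y/X'}$ has simple normal crossing support. By Proposition 3.2, both $[X]$ and $[X']$ equal $\I(Y,K_{Y/X})$ after tensoring with $\Lambda$. \hfill QED\\

\centerline{\bf \S4 Direct Images under Blowing-Up, Proofs of Theorems B and C}\medskip

Let $R$ be either $MU$ or the Eilenberg-Mac Lane spectrum $H\Z$. We use sheaves of $R$-modules on locally compact Hausdorff spaces, with their six operations, proper base change and Poincar\'e duality \cite{Volpe}. Complex varieties are triangulable and finite dimensional. So isomorphisms of sheaves can be checked on stalks, and the sections of the constant sheaf on a variety $V$ form the function spectrum $F(V_+,R)$. For a proper morphism $g:V\to S$ we write $M(V)=g_*R_V$.\par

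The first lemma is the usual description of morphisms by convolution (cf.\ \cite{HoWi}, \S2.1).\par\medskip

\n{\bf Lemma 4.1} {\it Let $V$ and $W$ be proper over $S$, with $W$ smooth of pure dimension $d$. Then $\Hom(M(V),\Sigma^kM(W))$ is finitely generated, and it vanishes for $k>2d$.}\par\medskip

\n{\it Proof.} Let $Q=V\times_SW$, with projection $\rho:Q\to W$. Adjunction and proper base change identify the group with
$$
\Hom(\rho_!R_Q,\Sigma^kR_W)=\Hom(R_Q,\Sigma^k\rho^!R_W).
$$
The complex structure orients $W$, so $R_W\cong\Sigma^{-2d}\omega_W$, where $\omega$ denotes the dualizing sheaf. The group is therefore $\Hom(R_Q,\Sigma^{k-2d}\omega_Q)$. This is the Borel-Moore homology group $\widetilde R_{2d-k}(Q^+)$, where $Q^+$ is the one point compactification. Now $Q^+$ is a finite complex, and $R$ is connective with finitely generated homotopy groups. \hfill QED\par\medskip

\n{\bf Lemma 4.2} {\it Let $W$ and $Z$ be smooth and proper over $S$.
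\begin{itemize}
\item[\rm(1)] If $D\to Z$ is the projectivization of a vector bundle of rank $r$, then $M(D)\cong\bigoplus_{i=0}^{r-1}\Sigma^{-2i}M(Z)$.
\item[\rm(2)] If $Z\subset W$, and $\widetilde W$ is the blowing-up of $Z$ with exceptional divisor $D$, then $M(\widetilde W)\oplus M(Z)\cong M(W)\oplus M(D)$.
\end{itemize}}

\n{\it Proof.} (1) Let $\rho:D\to Z$ be the projection and let $\xi\in R^2(D)$ be the first Chern class of $\mathcal{O}(-1)$. The powers of $\xi$ define a map $\bigoplus_{i<r}\Sigma^{-2i}R_Z\to\rho_*R_D$. It is an isomorphism on stalks, because $1,\xi,\ldots,\xi^{r-1}$ is a basis of $R^*(\PP^{r-1})$. Its direct image on $S$ is an isomorphism
$$
\theta=\sum\nolimits_i\xi^i\rho^*:\ \bigoplus\nolimits_{i<r}\Sigma^{-2i}M(Z)\longrightarrow M(D).
$$

(2) Let $j:D\to\widetilde W$ be the inclusion. There is a distinguished triangle
$$
M(W)\longrightarrow M(\widetilde W)\oplus M(Z)\stackrel{\beta}{\longrightarrow}M(D)\longrightarrow\Sigma M(W),
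\qquad \beta=(j^*,-\rho^*).
$$
Indeed, before taking direct images to $S$, the square of restriction maps is cartesian on each stalk of $W$, by proper base change.\par

The Thom class of the normal bundle $\mathcal{O}(-1)$ of $D$ defines a Gysin map $\gamma:\Sigma^{-2}M(D)\to M(\widetilde W)$. The composite $j^*\gamma$ is multiplication by the restriction of the Thom class to $D$, which is $\xi$. So $\xi^i\rho^*=j^*\gamma\,\xi^{i-1}\rho^*$ factors through $\beta$ for $i\ge1$. The component $\rho^*$ of $\theta$ factors through $\beta$ as well. Hence the isomorphism $\theta$ factors through $\beta$. So $\beta$ has a section and the triangle splits. \hfill QED\par\medskip

We now prove Theorem B. Let $\C$ be the full subcategory of finite sums of objects $\Sigma^{2i}M(V)$, with $i\in\Z$ and $V$ smooth and proper over $S$. Let $T=\Sigma^{-2}$. By Lemma 4.1 the hypotheses of Theorem A hold.\par

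Bittner's theorem (\cite{Bittner}, Theorem 5.1) states that $K_0(\Var_S)$ is generated by the classes of smooth varieties proper over $S$, subject only to $[\emptyset]=0$ and the relations $[\widetilde W]-[D]=[W]-[Z]$ for blowing-ups of smooth centers. By Lemma 4.2(2), the rule $[V]\mapsto[M(V)]$ therefore defines a homomorphism $K_0(\Var_S)\to G(\C)$. It commutes with $t$, since Lemma 4.2(1) gives
$$
[M(V\times\PP^1)]-[M(V)]=[\Sigma^{-2}M(V)].
$$

Applying this homomorphism to Corollary 3.3, we get
$$
(a_1)_t\cdots(a_s)_t\,\big([M(X)]-[M(X')]\big)=0.
$$
By Theorem A, $M(X)$ and $M(X')$ are locally isomorphic. For the last assertion of Theorem B, take $R=H\Z$, choose $m$ invertible in $F$, and tensor with $F$ using the projection formula. \hfill QED\par\medskip

Next we prove Theorem C(1). Put $V=f^{-1}B$ and $V'=f'^{-1}B$. Both have the homotopy type of finite complexes. Restrict the sheaves of Theorem B to $B$ and take sections. By proper base change, the $MU$-modules
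$$
F(V_+,MU)=MU\wedge\mathbb{D}V_+\qquad\hbox{and}\qquad F(V'_+,MU)=MU\wedge\mathbb{D}V'_+
$$
are locally isomorphic. Here $\mathbb{D}$ is Spanier-Whitehead duality. So are their $MU$-linear duals $MU\wedge V_+$ and $MU\wedge V'_+$.\par

For a spectrum $A$, the group $E^k(A)$ consists of the homotopy classes of maps $MU\wedge A\to\Sigma^kE$ that are $MU$-linear up to homotopy. It is thus an additive functor of the $MU$-module $MU\wedge A$. Taking $A=V_+$ and $A=\mathbb{D}V_+$, we find that the $E$-cohomology groups of $V$ and $V'$ are locally isomorphic, and likewise the $E$-homology groups. If $E$ is $p$-local, take $N=p$; then $m$ is invertible on these groups. Otherwise the groups are finitely generated. In both cases they are isomorphic.\par

For Theorem C(2), let $\C$ be the following category. Its objects are the smooth projective varieties, not necessarily connected. The morphisms from $V$ to $W$ are the maps $K^*(V)\to K^*(W)$ induced by classes in the algebraic group $K_0(V\times W)$. They are closed under composition, because algebraic and topological direct images are compatible \cite{AtHi}. Disjoint union is a direct sum, and the morphism groups are finitely generated. Let $T$ be the identity.\par

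Orlov \cite{Orlov} gives semiorthogonal decompositions of the derived categories of projective bundles and blowing-ups. Such decompositions become direct sums in the category of $K_0$-correspondences (\cite{Tabuada}, Chapter 2). So in the notation of Lemma 4.2, with $r$ the codimension of $Z$ in the second case,
$$
D\cong Z^{\oplus r},\qquad \widetilde W\cong W\oplus Z^{\oplus(r-1)}\qquad\hbox{in }\C.
$$
Over a point, Bittner's presentation holds with projective generators (\cite{Bittner}, Theorem 3.1). We obtain a $t$-linear homomorphism $K_0(\Var_\mathbb{C})\to G(\C)$. By Corollary 3.3 and Theorem A, $X$ and $X'$ are locally isomorphic in $\C$. The morphism $u$ is induced by the class of a perfect complex. Its kernel and cokernel are finitely generated and killed by $m$. \hfill QED\par\medskip

\n{\bf Remark 4.3} The maps in Theorem C(1) commute with every $MU$-linear operation. For example, $H^*(V;\mathbb{F}_p)$ and $H^*(V';\mathbb{F}_p)$ are isomorphic as modules over the exterior algebra on Milnor's operations $Q_i$. In contrast, the rank of $Sq^2$ changes under the threefold flop of the next section.\\

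\centerline{\bf \S5 Toric Flops versus Complex Orientations}\medskip

By Theorem C, $P_1$ implies $P_2$, $P_3$ and $P_4$. In this section we show that each of $P_2$ and $P_3$ implies $P_1$. From now on $E$ is a ring spectrum of finite type.\par

Let $E/m$ be the cofiber of multiplication by $m\ge1$. For a finite spectrum $A$ define the finite numbers
$$
\lambda_{k,m}(A)=\log|(E/m)_k(A)|,\qquad\lambda^{k,m}(A)=\log|(E/m)^k(A)|.
$$
By the Bockstein sequences, the first family depends only on the isomorphism types of the groups $E_k(A)$, and the second only on those of the groups $E^k(A)$. Each of these functions $\lambda$ is additive on wedges and subadditive on cofiber sequences. So if $A$ has $b_d$ cells of dimension $d$, then
$$
\lambda(A)\le\sum\nolimits_d b_d\,\lambda(S^d).\eqno(*)
$$

\n{\bf Lemma 5.1} {\it For a finite spectrum $A$ with cells of even dimension only, the following are equivalent.
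\begin{itemize}
\item[\rm(1)] The Atiyah-Hirzebruch spectral sequence for $E_*(A)$ degenerates.
\item[\rm(2)] The Atiyah-Hirzebruch spectral sequence for $E^*(A)$ degenerates.
\item[\rm(3)] Equality holds in $(*)$ for all $\lambda_{k,m}$.
\item[\rm(4)] Equality holds in $(*)$ for all $\lambda^{k,m}$.
\end{itemize}}

\n{\it Proof.} Assume (1). The class of each $d$-cell lifts to the $E$-homology of the $d$-skeleton. These lifts identify $E\wedge A$ with a wedge of suspensions of $E$, as an $E$-module and compatibly with the skeleta. This gives (3). It also shows that restriction from each skeleton to the previous one is surjective on $E^*$, which is (2).\par

Assume (3). A nonzero differential would lower the order of some group, so the homology spectral sequence for $E/m$ degenerates for every $m$. Since $E$ is of finite type, $\bigcap_m m\,\pi_kE=0$. Since the homology of $A$ is free, the second page for $E$ therefore injects into the product of the second pages for the $E/m$. Induction on the page gives (1).\par

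The remaining implications follow by replacing $A$ with $\mathbb{D}A$. \hfill QED\par\medskip

We call $A$ {\it split} if these conditions hold. A finite complex $V$ with even cells is split if the suspension spectrum of $V_+$ is. Smooth projective toric varieties are simply connected with free homology in even degrees, so they are homotopy equivalent to such complexes.\par\medskip

\n{\bf Lemma 5.2} {\it Suppose that $E$ is not complex orientable. Then there is a least $q\ge2$ such that $\PP^q$ is not split. Moreover there is a nonzero $\chi\in\pi_{2q-3}E$ such that
$$
y^q\otimes\chi=0\quad\hbox{in }H^{2q}(V;\pi_{2q-3}E)
$$
for every split complex $V$ and every $y\in H^2(V;\Z)$.}\par\medskip

\n{\it Proof.} If all $\PP^n$ were split, the restrictions $E^2(\PP^{n+1})\to E^2(\PP^n)$ would be surjective. The generator of $\widetilde E^2(\PP^1)$ would then extend to $\PP^\infty$. So $q$ exists, and $q\ge2$ because $\PP^1$ is split.\par

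For $n\ge q$, the cohomology spectral sequence of $\PP^n$ starts with $E^*[x]/(x^{n+1})$. Restriction to $\PP^{q-1}$ and the Leibniz rule show inductively that $d_j=0$ for $j<2q-2$. So $d_{2q-2}x=x^q\otimes\chi$, with $\chi$ independent of $n$. If $\chi$ were zero, $x$ would be a permanent cycle on $\PP^q$, and $\PP^q$ would be split. Finally, pull back the equation for $d_{2q-2}x$ by a map $V\to\PP^n$ classifying $y$. \hfill QED\par\medskip

We now construct the flops. For $r\ge1$, blow up a point $o\in\PP^{r+1}$. The result is a $\PP^1$-bundle over the space $\PP^r$ of lines through $o$. Let
$$
X_r\subset\PP^r\times(\PP^{r+1})^{r+1}
$$
be the $(r+1)$-fold fiber power of this bundle. It is a smooth projective toric variety of dimension $2r+1$. Its cohomology ring is generated by the hyperplane classes $h$ and $\xi_0,\ldots,\xi_r$ of the factors.\par

The locus $Z$ where all $r+1$ points equal $o$ is a $\PP^r$ with normal bundle $\mathcal{O}(-1)^{\oplus(r+1)}$. The projection to $(\PP^{r+1})^{r+1}$ contracts $Z$ and is an embedding elsewhere. Near its singular point the image is the cone of square matrices of rank at most one. Let $X_r'$ be the other small resolution, that is, the ordinary flop of $Z$. It is toric, and it is projective because it is the blowing-up of a Weil divisor on the image. It is $K$-equivalent to $X_r$, so it has the same Betti numbers.\par

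The common blowing-up has exceptional divisor $D=\PP^r\times\PP^r$. Write $h$ and $\bar h$ for its hyperplane classes, so that $D|_D=-h-\bar h$. The class $h+D$ restricts to $-\bar h$ on $D$, so it is the pull-back of a class $h'$ on $X_r'$. Since $h^{2r+1}=0$,
$$
\int_{X_r'}h'^{\,2r+1}=\int\big((h+D)^{2r+1}-h^{2r+1}\big)=\int_D\sum_{i=0}^{2r}(-\bar h)^ih^{2r-i}=(-1)^r.\eqno(**)
$$
The $\xi_i$ restrict to zero on $D$. So they descend to $X_r'$, and intersection numbers containing a factor $\xi_i$ are unchanged when $h$ is replaced by $h'$.\par\medskip

\n{\bf Theorem 5.3} {\it Suppose that $E_k(X_r)\cong E_k(X_r')$ for all $k$ and $r$, or that $E^k(X_r)\cong E^k(X_r')$ for all $k$ and $r$. Then $E$ is complex orientable.}\par\medskip

\n{\it Proof.} Let $\lambda$ run over the family $\lambda_{k,m}$ in the first case and over $\lambda^{k,m}$ in the second. Then $\lambda(X_{r+})=\lambda(X'_{r+})$. Suppose that $E$ is not complex orientable, and take $q$ and $\chi$ from Lemma 5.2.\par

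First let $q\ge3$, and put $r=q-2$. The spaces $\PP^r$ and $\PP^{r+1}$ are split, so $h$ and the $\xi_i$ are permanent cycles on $X_r$. They generate the cohomology, so $X_r$ is split. By Lemma 5.1, $X_r'$ is split too. Hence $h'^{\,q}\otimes\chi=0$. Since $q\le2r+1$, we may multiply by $h'^{\,2r+1-q}$. Then $(**)$ gives $\chi=0$, a contradiction.\par

Now let $q=2$, and put $r=1$. The threefold $X_1$ is the fiber square over $\PP^1$ of the fiberwise one point compactification of $L=\mathcal{O}(1)$. So $X_{1+}$ splits stably into the Thom spaces of the bundles $0$, $L$, $L$ and $L\oplus L$ over $\PP^1$. The Thom space of $L$ is $\PP^2$. The bundle $L\oplus L$ is trivial as a real bundle, since its second Stiefel-Whitney class vanishes. Hence, stably,
$$
X_{1+}\simeq S^0\vee S^2\vee S^4\vee S^6\vee\PP^2\vee\PP^2.
$$

On $X_1$ we have $h^2=0$, $\xi_i^2=h\xi_i$ and $\int h\xi_0\xi_1=1$. Together with $(**)$, this determines the bilinear form $(x,y)\mapsto\int x^2y$ on $H^2(X_1';\mathbb{F}_2)$. In the basis $h',\xi_0,\xi_1$ its matrix is
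$$
\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}.
$$
So $Sq^2:H^2(X_1';\mathbb{F}_2)\to H^4(X_1';\mathbb{F}_2)$ is bijective. The stable attaching map of the three 4-cells to the three 2-cells is then an invertible matrix over $\pi_1^s=\Z/2$. Such a matrix lifts to ${\rm GL}_3(\Z)$. So the 4-skeleton of $X_1'$ is stably a wedge of three copies of $\PP^2$, and
$$
\lambda(X'_{1+})\le\lambda(S^0)+3\lambda(\PP^2)+\lambda(S^6).
$$
Here $\PP^2$ is regarded as a pointed space. Comparing with $\lambda(X_{1+})$ gives
$$
\lambda(S^2)+\lambda(S^4)\le\lambda(\PP^2)
$$
for every $\lambda$ in the family. By $(*)$ and Lemma 5.1, $\PP^2$ is split. This contradicts $q=2$. \hfill QED\\

\centerline{\bf \S6 Birational Calabi-Yau Manifolds and the Proof of Theorem D}\medskip

It remains to show that $P_4$ implies $P_1$ when $E$ is bounded below. We use the two small resolutions of a determinantal hypersurface.\par

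For $l\ge2$, choose general forms $a_1,a_2$ of degree $l$ and $b_1,b_2$ of degree $l+1$ on $\PP^{2l}$. Define
$$
W_l=\{a_1u_1+a_2u_2=b_1u_1+b_2u_2=0\}\subset\PP^1\times\PP^{2l},
$$
where $u_1,u_2$ are the coordinates on $\PP^1$.\par

Let $Q_l$ be the blowing-up of $\PP^{2l+1}$ at a point. It is a $\PP^1$-bundle over $\PP^{2l}$. Let $\zeta$ and $h$ be the pull-backs of the hyperplane classes of $\PP^{2l+1}$ and $\PP^{2l}$. The bundle has fiber coordinates $v_1$ and $v_2$, of classes $\zeta$ and $\zeta-h$. Define
$$
W_l'=\{v_1a_1+v_2b_1=v_1a_2+v_2b_2=0\}\subset Q_l.
$$

Each of these varieties is the intersection of two general very ample divisors. Their classes are $(1,l)$ and $(1,l+1)$ for $W_l$, and twice the class $\zeta+lh$ for $W_l'$. The anticanonical classes of the ambient spaces are $(2,2l+1)$ and $2\zeta+2lh$. By the theorems of Bertini and Lefschetz and by adjunction, $W_l$ and $W_l'$ are simply connected Calabi-Yau manifolds of dimension $2l-1$. Both project to the hypersurface $a_1b_2=a_2b_1$. The projections are isomorphisms away from the common zeros of the four forms, whose preimages have codimension two. So $W_l$ and $W_l'$ are birational.\par

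By the Lefschetz theorem, the inclusions of $W_l$ and $W_l'$ in their ambient spaces are $(2l-1)$-connected. The manifold $Q_l$ is the connected sum of two copies of $\PP^{2l+1}$ with opposite orientations, so its $4l$-skeleton is $\PP^{2l}\vee\PP^{2l}$. As $E$ is bounded below, for any fixed $k$ and all large $l$ we get
$$
E_k(W_l)\cong E_k(S^2\times\PP^\infty),\qquad E_k(W_l')\cong E_k(\PP^\infty\vee\PP^\infty).
$$
Under $P_4$, the groups on the right are therefore isomorphic for every $k$.\par

Fix $m$, and put
$$
e_k=\log|\pi_k(E/m)|,\qquad c_k=\log|\widetilde{(E/m)}_k(\PP^\infty)|.
$$
These numbers are finite, and they vanish for $k\ll0$. There is a stable splitting
$$
(S^2\times\PP^\infty)_+\simeq S^0\vee S^2\vee\PP^\infty\vee\Sigma^2\PP^\infty.
$$
The isomorphisms above then give
$$
e_k+e_{k-2}+c_k+c_{k-2}=e_k+2c_k.
$$
So $c_k=e_{k-2}+c_{k-2}$, and by induction $c_k=\sum_{i\ge1}e_{k-2i}$.\par

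This says that the Atiyah-Hirzebruch spectral sequence for $(E/m)_*(\PP^\infty)$ degenerates. The second page for $\PP^n$ injects into that for $\PP^\infty$, so the spectral sequence for $\PP^n$ degenerates as well. This holds for every $m$, so every $\PP^n$ is split by Lemma 5.1. By Lemma 5.2, $E$ is complex orientable. Together with Theorems C and 5.3, this proves Theorem D. \hfill QED\par\medskip

\n{\bf Remark 6.1} The Hopf element $\eta$ vanishes in every complex orientable ring spectrum, because it vanishes in $MU$. It is nonzero in the sphere spectrum and in $KO$, $MSpin$, $MSU$ and $tmf$. This gives the examples listed after Theorem D.\\

\centerline{\bf \S7 Canonical Singularities and Remaining Questions}\medskip

Let $S$ have Gorenstein canonical singularities, and let $g:Y\to S$ be a log resolution. Any two such resolutions are dominated by a third. So by Proposition 3.2 the element $\I(Y,K_{Y/S})$ depends only on $S$. Using the category $\C$ of sheaves from \S4, we obtain for each prime $p$ a class in $G(\C_p)\otimes_{\Z[t]}\Lambda$. It is a $p$-adic analogue, with values in sheaves, of Batyrev's stringy $E$-function.\par

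If $S$ has a crepant resolution $X$, this class is $[M(X)]$. Its coefficients on the indecomposable objects must then be nonnegative integers. This condition sees more than the stringy $E$-function does.\par\medskip

\n{\bf Example 7.1} Let $S=\mathbb{C}^4/\{\pm1\}$. Let $Y$ be the total space of $\mathcal{O}(-2)$ over $D=\PP^3$, so that $K_{Y/S}=D$. With $o$ the singular point,
$$
\I(Y,D)=[Y]-[D]+{[D]\over1+t}=[Y]-(t+t^3)[o].
$$
The stringy $E$-function is $(uv)^4+(uv)^2$, which has nonnegative coefficients.\par

Take $R=H\Z$ and $p=2$. If the class above were that of an object, $Rg_*\mathbb{F}_2$ would have a skyscraper summand in degree two. The map $H^2_D(Y;\mathbb{F}_2)\to H^2(D;\mathbb{F}_2)$ would then be nonzero. But this map is multiplication by $c_1(\mathcal{O}(-2))$, which vanishes modulo two. So the class detects the well-known absence of a crepant resolution.\par\medskip

Our results leave two questions open.\par\smallskip

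\n{\bf I} (integral equivalence) For $K$-equivalent smooth projective varieties, are $MU\wedge X_+$ and $MU\wedge X'_+$ equivalent as $MU$-modules? Theorem B gives an equivalence after localizing at any finite set of primes, but the map depends on the set.\par\smallskip

\n{\bf II} (periodic theories) Does $P_4$ imply $P_1$ when $E$ is not bounded below? The argument of \S6 controls only the cells below the middle dimension, while the examples of \S5 are not Calabi-Yau.

\end{document}
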